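\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\spinc}{\ensuremath{\operatorname{spin}^{c}}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sr}{\text{\normalfont\textsc{r}}}
\newcommand{\tsr}{\widetilde{\sr}}
\newcommand{\s}{\mathfrak s}
\newcommand{\tf}{\mathfrak t}
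\newcommand{\af}{\mathfrak a}
\newcommand{\conj}{\mathsf{conj}}
\newcommand{\tHMR}{\widetilde{\mathit{HMR}}}

\title[A bordism proof of the mod-two grading theorem]
{A bordism proof of the mod-two grading theorem\\
for framed real monopole Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li and Manolescu on absolute
mod-two gradings in framed real monopole Floer homology. Every invariance
property of the grading is deduced from one congruence on closed
four-manifolds, which relates the Dirac index to the Arf invariant of the
fixed surface.
\end{abstract}

\maketitle

\section{Introduction}

Real monopole Floer homology, introduced by Li~\cite{Li22}, is associated
to a three-manifold with an involution that fixes a link. Its framed version
$\tHMR$ has a relative $\Z/2$-grading when the branched cover comes from a
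Seifert surface~\cite{Li26}. Li and Manolescu~\cite{LM} made this grading
absolute, by adding an Arf invariant to an index on a bounding
four-manifold. Their grading parallels Srivastava's grading in real
Heegaard Floer homology~\cite{Sri}, and it is applied in~\cite{LiAlex}.

Here we give a shorter proof that their formula is well defined. We glue two
choices of bounding manifold together and compute the parity of the Dirac
index on the result.

\subsection{Setup and notation}\label{ss:setup}
Let $Y$ be a closed connected oriented three-manifold with an
orientation-preserving involution $\tau$, whose fixed set is a nonempty
oriented link $C=C_1\sqcup\dots\sqcup C_n$. Suppose that $C$ bounds a
connected oriented surface $F$ in $Y'=Y/\tau$, and that mod-two intersection
with $F$ defines the branched cover $Y\to Y'$. The preimage of $F$ is then a
closed surface $\Sigma=F_+\cup_CF_-$, which cuts $Y$ into halves $Y_+$ and
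$Y_-=\tau Y_+$.

Along $C$ we use the positive orthonormal frame $(e_1,\nu_F,e_3)$ in which
$e_1$ orients $C$ and $\nu_F$ is the inward normal of $Y_+$. Since
$C=\partial F$, the vector $e_3$ points into the same half of $\Sigma$ along
every component. Call that half $F_+$. The frame acts on $\CC^2$ by
\begin{equation}\label{eq:clifford}
\rho(e_1)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\rho(\nu_F)=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\qquad
\rho(e_3)=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\end{equation}

A \emph{real \spinc\ structure} $(\s,\sr)$ is a \spinc\ structure $(S,\rho)$
with an antiunitary involution $\sr$ of $S$ that covers $\tau$ and satisfies
$\sr\rho(v)=\rho(\tau_*v)\sr$. Fix basepoints $p_k\in C_k$. A \emph{marking}
is a collection of unitary Clifford isomorphisms $T_k\colon S_{p_k}\to\CC^2$
with $T_k\circ\sr=\conj\circ T_k$. The group $\tHMR(Y,\tau;\tsr)$ is
associated to the isomorphism class $\tsr$ of the \emph{marked triple}
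$(\s,T,\sr)$. The automorphisms of the triple form the framed gauge group.

Let $K=[0,\frac12]\times F\subset[0,1]\times Y'$, with the corner
$\{\frac12\}\times C$ rounded. Its boundary consists of $\{0\}\times F$ and a
pushed-in copy $Z_F$ of $F$. Let $M$ be a connected four-manifold with
$\partial M=-Y'$ and $H_1(M;\Z)=0$, such as a surgery trace. Write $W_{F,M}$
for the double cover of $([0,1]\times Y')\cup M$ branched along $Z_F$ and
defined by mod-two intersection with $K$. Thus $\partial W_{F,M}=-Y$.

Suppose that $\tf$ is a real \spinc\ structure on $W=W_{F,M}$ extending
$(\s,\sr)$. For a real configuration $\af$ on $Y$, with a perturbation
understood, let $\gr_{SW}(\af;W,\tf)$ be the index of the linearized real
Seiberg--Witten operator with the spectral boundary condition given by $\af$.
Put $\iota_R(W)=b^+_R(W)-b^1_R(W)$, where the subscript refers to the
$(-1)$-eigenspace of $\tau^*$. Finally, $\tf$ induces a spin structure on
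$Z_F$. The marking and the ordering of the $C_k$ extend it to a spin
structure $\widehat\s_\tf$ on the union of $Z_F$ with a planar surface. We
construct these in \S\ref{sec:spin} and \S\ref{ss:planar}.

\subsection{The grading theorem}
The result to be proved is \cite[Theorem~1.1]{LM}.

\begin{theorem}[Li--Manolescu]\label{thm:main}
Extensions $\tf$ exist, and the formula
\[
\gr^{(2)}(\af)=\gr_{SW}(\af;W_{F,M},\tf)+\iota_R(W_{F,M})
+\Arf(\widehat\s_\tf)\pmod 2
\]
defines an absolute mod-two grading on $\tHMR(Y,\tau;\tsr)$ that lifts the
relative grading. It depends on neither $M$ nor $\tf$. For a given ordering
of the components of $C$, it depends on $F$ only through
$[F]\in H_2(Y',C;\Z)$.
\end{theorem}

Markings refer to the frames $(e_1,\nu_F,e_3)$, which move with $F$. The last
assertion therefore involves an identification between the markings for
homologous Seifert surfaces, which is implicit in~\cite{LM}. We shall see
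that there is a canonical one. Under the isotopies and tube moves used
in~\cite{LM}, it carries the markings along with the surface
(Remark~\ref{rem:markings}).

\subsection{The closed case}
Let $(X,\tau)$ be a \emph{real manifold}: $\tau$ is an orientation-preserving
involution whose fixed set $Z$ has codimension two or is empty. Let $X^\circ$
be obtained by replacing $Z$ with its unit normal circle bundle. We also
regard $X^\circ$ as the complement of an open tubular neighbourhood of $Z$.

\begin{definition}
A \emph{phase} on $X$ is a map $\varphi\colon X^\circ\to S^1$ that satisfies
$\varphi\circ\tau=-\varphi$ and is an isometry on each normal circle.
\end{definition}

A phase frames the normal bundle of $Z$. A real \spinc\ structure on $X$ then
induces a spin structure on $Z$, by Lemma~\ref{lem:spin} below.

\begin{theorem}\label{thm:closed}
Let $X$ be a closed real four-manifold with a phase and a real \spinc\
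structure. Then
\[
\ind_{\CC}D^+_X\equiv\Arf(Z)\pmod2.
\]
\end{theorem}

If $Z$ is empty, the phase cuts $X$ into two conjugate halves, and the index
is even. If $\Arf(Z)=0$, a surgery removes $Z$. The remaining case follows
from the single example $\CP^1\times\CP^1$.

\subsection{Comparison to earlier work}
The grading and all the ingredients in its definition are due to Li and
Manolescu. Their proof computes $H^*$ of the Seifert cobordism and classifies
the extensions $\tf$. It then identifies the variation of the index with
Johnson's quadratic form, using invariant dual surfaces
\cite[Proposition~3.9]{LM}. Separate arguments treat $M$ and, through tube
equivalence, $F$. Gauge invariance is taken from~\cite{Li26}.
Theorem~\ref{thm:closed} and a clutching construction replace all of these
steps. They also show that any bounding manifold with a suitable phase
computes the grading.

Gluing two fillings and applying a congruence is the classical way to define
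the Rokhlin invariant. Proving such a congruence by bordism follows Freedman
and Kirby~\cite{FK}, although their theorem on characteristic surfaces is not
used here. Removing a fixed set by equivariant bordism goes back to Conner
and Floyd~\cite{CF}. Lemma~\ref{lem:spin} is a version of
\cite[Lemmas~3.1 and~3.4]{LM} that holds in every dimension. It rests on the
familiar fact that conjugation on $\Spin^c$ has fixed group $\Spin$;
compare~\cite{HK}. In Proposition~\ref{prop:exist} we view the branched cover
as two glued halves, as Akbulut and Kirby do~\cite{AK}. For related uses of
real line bundles on surfaces, see \cite{OT} and \cite[\S3.3]{Li26}.

\subsection{Organization of the paper}
Section~\ref{sec:spin} constructs the spin structure on a fixed set.
Section~\ref{sec:closed} proves Theorem~\ref{thm:closed}, and
Section~\ref{sec:grading} deduces Theorem~\ref{thm:main}.

\subsection{Notational conventions}
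Manifolds are compact and oriented, but may be disconnected. Metrics are
$\tau$-invariant, and all data are of product form near a boundary. We round
corners and smooth continuous maps and bundles, equivariantly, without
comment.

\section{Spin structures on framed fixed sets}\label{sec:spin}

\subsection{Real \texorpdfstring{\spinc}{spin-c} structures as principal bundles}
Let $\xi$ be an oriented Euclidean bundle of rank $m\ge3$, on which $\tau$
acts preserving metric and orientation. A real \spinc\ structure on $\xi$ is
a \spinc\ structure $P\to SO(\xi)$, with a lift $J\colon P\to P$ of $\tau$
such that
\[
J(pg)=J(p)\,\bar g,\qquad J^2=-1.
\]
The bar conjugates the $U(1)$ factor of $\Spin^c(m)$.

For $m=3,4$ this is the usual notion. A point $p\in P$ is then a frame
together with a unitary Clifford isomorphism from the standard spinor module
to a fibre of $S$. The standard module has a quaternionic structure $j$ that
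commutes with Clifford multiplication, and $\sr$ and $J$ determine each other
by $\sr\circ p=J(p)\circ j$.

Two real \spinc\ structures differ by a \emph{Real line bundle}, that is, a
hermitian line bundle with an antiunitary involution covering $\tau$.
Extension of the structure group identifies structures on $\xi$ with
structures on $\R\oplus\xi$, where $\tau$ acts trivially on $\R$. Restriction
to a boundary, reversal of orientation and gluing are defined through this
identification, as they are for spin structures.

\begin{lemma}\label{lem:spin}
Let $\zeta$ be an oriented Euclidean bundle of rank $k\geq1$. Let $\tau$ act
trivially on the base and by $(1,-1)$ on $\zeta\oplus\CC$. Real \spinc\
structures on $\zeta\oplus\CC$ correspond naturally to spin structures on
$\zeta$. The correspondence commutes with replacing $\zeta$ by
$\R\oplus\zeta$.
\end{lemma}

\begin{proof}
Let $\omega\in\Spin(k+2)$ be the product of the last two basis vectors. It
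covers $(1,-1)$, commutes with $\Spin(k)$, and has square $-1$. Given $(P,J)$,
set
\[
Q=\{\,p\in P \text{ over } SO(\zeta)\subset SO(\zeta\oplus\CC)\ :\
J(p)=p\,\omega\,\}.
\]
Every $p$ over $SO(\zeta)$ satisfies $J(p)=p\,\omega z$ for some $z\in U(1)$.
Replacing $p$ by $pw$, with $w\in U(1)$, replaces $z$ by $z\bar w^2$. Hence
$Q$ has exactly two points $\pm p$ over each frame. It is preserved by
$\Spin(k)$, so it is a spin structure on $\zeta$. We recover $(P,J)$ as
\[
P=Q\times_{\Spin(k)}\Spin^c(k+2),\qquad J[q,g]=[q,\omega\bar g].
\]
These formulas define a real \spinc\ structure for any $Q$, and they commute
with stabilization.
\end{proof}

\subsection{Phases}\label{ss:phases}
A phase on $X$ identifies each normal plane of $Z$ with $\CC$. We orient $Z$
so that $TX|_Z=TZ\oplus\CC$. If $X$ also has a real \spinc\ structure,
Lemma~\ref{lem:spin} gives a spin structure $Q_Z$ on $Z$. By the last
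sentence of the lemma, $Q_Z$ is compatible with boundaries, orientation
reversal and gluing.

Define a \emph{splitting} of $X$ to be a pair of decompositions along
hypersurfaces,
\[
X=X_+\cup_VX_-,\qquad V=V_+\cup_ZV_-,
\]
with $\tau X_+=X_-$ and $\tau V_+=V_-$. A splitting gives a phase, as
follows. On each normal circle, take the isometry that sends the inward
normal of $X_+$ to $1$ and the direction of $V_+$ to $i$. Send $V_\pm$ to
$\pm i$. Extend over $X_+$ as a map to the right half-circle, which is an
interval, and over $X_-$ by symmetry.

In particular, the splitting $(Y_\pm,F_\pm)$ gives a phase $\varphi_F$ on
$Y$, whose normal frame is $(\nu_F,e_3)$. So $(\s,\sr)$ induces a spin
structure $Q_C$, which is a double cover of $C$.

\subsection{Markings}\label{ss:markings}
The first matrix in \eqref{eq:clifford} is real and the other two are
imaginary. We may therefore take $j=\omega^{-1}\circ\conj$, where
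$\omega=\rho(\nu_F)\rho(e_3)$. The equation $J(p)=p\,\omega$ now reads
$\sr\circ p=p\circ\conj$. Thus \emph{a marking is a choice of a point
$T_k^{-1}\in Q_C$ over each basepoint}.

On a surface, we identify an oriented frame with its last vector. A spin
structure is then a double cover of the unit tangent bundle. In this form,
neither it nor its Arf invariant depends on the orientation.

\begin{remark}\label{rem:same}
Let us check that these are the spin structure and marking
of~\cite[\S3 and Appendix~A]{LM}. For a fixed surface with normal frame
$(n_1,n_2)$, the lifts of a unit tangent vector $x$ are defined there as the
unit positive spinors $\psi$ with
\[
\rho(n_1)\rho(n_2)\psi=-i\psi,\qquad -\rho(x)\rho(n_1)\psi=\sr\psi.
\]
The marked lift at $p_k$ is the one with
$(\psi+\sr\psi)/\sqrt2=T_k^{-1}(1,0)$. In the trivialization given by a point
$q\in Q_Z$ over $x$, we have $\sr=\conj$, and the products above are those of
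the matrices \eqref{eq:clifford}. The solutions are $\pm\psi_0$, where
$\psi_0=(1,-i)/\sqrt2$. Hence $q\mapsto q(\psi_0)$ is an isomorphism of spin
structures, and it takes $T_k^{-1}$ to the marked lift.
\end{remark}

\section{The Dirac index of a closed real four-manifold}\label{sec:closed}

We use three classical theorems.
\begin{enumerate}[label=(\Alph*)]
\item The Arf invariant is an isomorphism $\Omega_2^{\Spin}\to\Z/2$;
see~\cite{KT}.
\item On a closed \spinc\ four-manifold,
$\ind_{\CC}D^+=\int\alpha=(c_1^2-\sigma)/8$, where $\alpha$ is the local
index form~\cite{AS}. In particular, the index is a \spinc\ bordism
invariant.
\item On a \spinc\ four-manifold with boundary,
$\ind_{\CC}^{APS}D^+=\int\alpha-(h+\eta)/2$ \cite[Theorem~3.10]{APS}. Here
$h$ is the dimension of the kernel of the boundary Dirac operator, and $\eta$
is its eta invariant, which changes sign with the orientation.
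\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
\emph{Case 1: $Z$ is empty.}
After rotating $\varphi$, we may assume that $1$, and hence $-1$, is a
regular value. Put $N=\varphi^{-1}(1)$. The preimages $X_\pm$ of the upper
and lower half-circles are exchanged by $\tau$, and their common boundary is
$N\sqcup\tau N$. Choose an invariant metric and a real connection of product
form near this boundary. The real structure identifies the APS problems on
$X_+$ and $X_-$, conjugate-linearly. It also identifies the kernels on $N$
and $\tau N$. Adding the formulas (C) for $X_+$ and $X_-$ gives
\[
\ind_{\CC}D^+_X=2\ind_{\CC}^{APS}D^+_{X_+}+2h(N)\equiv0\pmod 2.
\]

\emph{Case 2: $\Arf(Z)=0$.}
By (A), there is a spin three-manifold $H$ with $\partial H=-Z$. The phase
identifies a tubular neighbourhood of $Z$ with $Z\times D^2$, in such a way
that $\tau(z,w)=(z,-w)$, and $\varphi(z,w)=w$ on $Z\times S^1$. By radial
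parallel transport, the real \spinc\ structure on $Z\times D^2$ is pulled
back from $Z$. Lemma~\ref{lem:spin}, with $\zeta=TH$, therefore extends it
over $H\times D^2$.

Attach $H\times D^2$ to $[0,1]\times X$ along $\{1\}\times Z\times D^2$. The
result is a real \spinc\ bordism from $X$ to
\[
X_1=X^\circ\cup_{Z\times S^1}(H\times S^1).
\]
The involution on $X_1$ is free, and the projection $H\times S^1\to S^1$
extends $\varphi$ to a phase on $X_1$. By (B) and Case~1, the index on $X$ is
even.

\emph{Case 3: $\Arf(Z)=1$.}
Let $X_0=\CP^1\times\CP^1$, with $\tau$ the complex conjugation and $Z_0$ its
fixed torus. If $D_\pm$ are the hemispheres bounded by $\mathbb{RP}^1$, then
$(\CP^1\times D_\pm,\ D_\pm\times\mathbb{RP}^1)$ is a splitting. So $X_0$ has
a phase. The canonical spinor bundle $\Lambda^{0,*}$ has the real structure
$\beta\mapsto\overline{\tau^*\beta}$, and its Dirac index is $(8-0)/8=1$. By
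Case~2, we must have $\Arf(Z_0)=1$. Case~2 now applies to $X\sqcup X_0$, and
shows that $\ind_{\CC}D_X^++1$ is even.
\end{proof}

\section{Absolute gradings from caps}\label{sec:grading}

Return to the setting of \S\ref{ss:setup}, and fix a marked triple
$(\s,T,\sr)$.

\begin{definition}
A \emph{cap} is a connected real four-manifold $W$ with $\partial W=-Y$,
together with a phase extending $\varphi_F$, a real \spinc\ structure $\tf$,
and an isomorphism $\tf|_Y\cong(\s,\sr)$.
\end{definition}

The fixed set of a cap is a spin surface $Z$ with spin boundary $-(C,Q_C)$.

\subsection{The Seifert cap}
Let $W=W_{F,M}$. The preimage $V$ of $K$ cuts $W$ into two halves
$W_\pm\supset Y_\pm$, each a copy of $([0,1]\times Y')\cup M$ cut open along
$K$. The fixed surface $Z_F$ cuts $V$ into two copies $V_\pm\supset F_\pm$ of
$K$. This splitting gives a phase that extends $\varphi_F$.

The normal framing of $Z_F$ in \cite[\S3.1]{LM} makes a constant angle with
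$V$. It thus agrees with ours up to a constant rotation, which does not
affect the marked spin structure. Every extension $\tf$ makes $W_{F,M}$ a
cap, and it remains to find one.

\begin{proposition}\label{prop:exist}
The real \spinc\ structure $(\s,\sr)$ extends over $W_{F,M}$.
\end{proposition}

\begin{proof}
We first extend over $V$, which deformation retracts equivariantly onto
$Z_F$. By Lemma~\ref{lem:spin}, any spin structure on $Z_F$ gives a real
\spinc\ structure $\tf_0$ on $TW|_V$. Over $\Sigma$ we have
$(\s,\sr)=\tf_0\otimes L$ for a Real line bundle $L$. Since $\Sigma$ bounds
both $Y_+$ and $V$,
\[
2\deg L=\langle c_1(\s),[\Sigma]\rangle-\langle c_1(\tf_0),[\Sigma]\rangle=0.
\]
Choose a unit section $s_+$ of $L$ over $F_+$, and let $s_-$ be its image
over $F_-$ under the real structure. On $C$ we have $s_-=gs_+$, where
$g\colon C\to S^1$ has total degree $\pm\deg L=0$. So $g$ extends to a map
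$Z_F\to S^1$, because $Z_F$ is connected. Glue the trivial bundles
$\CC s_\pm$ over $V_\pm$ by $s_-=gs_+$ along $Z_F$. The involution
$as_\pm\mapsto\bar as_\mp$ respects this gluing, since $|g|=1$. We have
extended $L$ over $V$, and hence $(\s,\sr)$ over $Y\cup V$.

Moving in the direction of $[0,1]$ deformation retracts $W_+$ onto $M$.
Therefore
\[
H^3(W_+,\partial W_+;\Z)\cong H_1(M;\Z)=0.
\]
This group contains the only obstruction to extending the ordinary \spinc\
structure from $\partial W_+=Y_+\cup V$ over $W_+$. Choose an extension, put
its conjugate on $W_-=\tau W_+$, and glue the two by the real structure over
$V$.
\end{proof}

\subsection{The planar surface}\label{ss:planar}
Let $G$ be the model surface of \cite[\S3.6]{LM}. It is a disc with $n-1$
holes, whose boundary circles are numbered and based. The ordering of $C$
identifies $\partial G$ with $C$, uniquely up to based isotopy. The model has
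standard arcs from $p_1$ to $p_k$, for $2\le k\le n$. Their velocities, with
a quarter turn at each end, give paths $\gamma_k$ of unit tangent vectors
from $e_1(p_1)$ to $e_1(p_k)$. The particular paths will not matter.

By Proposition~\ref{prop:exist}, $(C,Q_C)$ is a spin boundary. It therefore
has an even number of nonbounding circles, and $Q_C$ extends over $G$. The
extensions form a torsor over $H^1(G,\partial G;\F)$, and the arcs are a
basis of $H_1(G,\partial G;\F)$. So there is exactly one extension in which
every $\gamma_k$ lifts to a path from $T_1^{-1}$ to $T_k^{-1}$. Give $G$ this
spin structure.

By Remark~\ref{rem:same}, the spin structure on $G\cup_CZ_F$ is the structure
$\widehat\s_\tf$ of~\cite{LM}. All we need is that the spin surface $G$ is
determined by the ordered spin manifold $(C,Q_C)$ and the points $T_k^{-1}$,
taken up to a common sign.

\subsection{The mod-two grading}
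For any cap $W$, with fixed surface $Z$, define
\[
\gr^{(2)}(\af;W)=\gr_{SW}(\af;W,\tf)+\iota_R(W)+\Arf(G\cup_CZ)\pmod2.
\]
Theorem~\ref{thm:main} follows from Proposition~\ref{prop:exist} and the next
result.

\begin{theorem}\label{thm:caps}~
\begin{enumerate}[label=(\roman*)]
\item The value $\gr^{(2)}(\af)=\gr^{(2)}(\af;W)$ is the same for all caps
$W$.
\item It is preserved by isomorphisms of marked triples, and it defines a
grading on $\tHMR(Y,\tau;\tsr)$ that lifts the relative grading.
\item Homologous Seifert surfaces give the same grading, under a canonical
identification of their markings.
\end{enumerate}
\end{theorem}

We need two standard properties of $\gr_{SW}$; see \cite[\S\S24--25]{KM},
and \cite{Li22,Li26} for the real setting. First, the index is additive:
\begin{equation}\label{eq:additive}
\gr_{SW}(\af;W,\tf)-\gr_{SW}(\mathfrak b;W,\tf)=\gr(\af,\mathfrak b),
\end{equation}
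where the right side is the index on a cylinder from $\af$ to $\mathfrak b$.
Second, at an unperturbed reducible configuration the linearized operator is
a direct sum. One summand is the anti-invariant part of $d^*\oplus d^+$, of
index $-\iota_R(W)$. The other is the real part of $D^+$, whose real index is
the complex index of $D^+$. For such a configuration, then,
\begin{equation}\label{eq:reducible}
\gr_{SW}(\af;W,\tf)+\iota_R(W)=\ind_{\CC}^{APS}D^+_W.
\end{equation}
A different convention for the kernel of the boundary operator would add a
constant independent of $W$, which cancels below.

\subsection{Proof of Theorem~\ref{thm:caps}}

\subsubsection*{(i) Change of cap}
Let $W_0$ and $W_1$ be caps, with fixed surfaces $Z_0$ and $Z_1$. By
\eqref{eq:additive}, it is enough to compare them at an unperturbed reducible
configuration $\af$. Their phases and real \spinc\ structures glue over
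$X=W_0\cup_Y(-W_1)$, whose fixed spin surface is $Z_0\cup_C(-Z_1)$. The two
caps have the same boundary term in (C). By Theorem~\ref{thm:closed},
\[
\ind_{\CC}^{APS}D^+_{W_0}-\ind_{\CC}^{APS}D^+_{W_1}
=\ind_{\CC}D^+_X\equiv\Arf\bigl(Z_0\cup_C(-Z_1)\bigr)\pmod 2.
\]
Joining the two copies of $G$ by $[0,1]\times G$ gives a spin bordism from
$(G\cup_CZ_0)\sqcup-(G\cup_CZ_1)$ to $Z_0\cup_C(-Z_1)$. So the right side
equals $\Arf(G\cup_CZ_0)+\Arf(G\cup_CZ_1)$. With \eqref{eq:reducible}, this
gives $\gr^{(2)}(\af;W_0)=\gr^{(2)}(\af;W_1)$. \qed

\subsubsection*{(ii) Passage to Floer homology}
Let $u$ be an isomorphism of marked triples. Composing the boundary
identification with $u$ turns a cap for the first triple into a cap for the
second. The boundary value problems for $\af$ and $u\af$ are then isomorphic.
So are the closed spin surfaces, because $u$ respects the markings. By (i),
$\gr^{(2)}(u\af)=\gr^{(2)}(\af)$.

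In particular, $\gr^{(2)}$ is invariant under the framed gauge group, so it
grades the generators of the Floer complex. It lifts the relative grading by
\eqref{eq:additive}. Thus the differential, which counts trajectories of
index one, is odd. Continuation maps count solutions of index zero on a
cylinder along which the metric and perturbation vary. They are even, by the
same additivity. \qed

\subsubsection*{(iii) Change of Seifert surface}
Let $F_0$ and $F_1$ be homologous, with any choices of sides, and write
$\varphi_0$ and $\varphi_1$ for their phases. The square $\varphi_l^2$
descends to the link exterior $Y^\circ/\tau$. By construction, its degree on
a loop is the intersection number of that loop with $F_l$. Hence
$\varphi_1/\varphi_0$, which also descends, has degree zero on every loop. We
can thus write
\[
\varphi_1=e^{if}\varphi_0,\qquad f\colon Y^\circ\to\R,\qquad f\circ\tau=f.
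\]
On each normal circle, both phases are orientation-preserving isometries, so
$f$ is constant there. It follows that $e^{itf}\varphi_0$, for $t\in[0,1]$,
is a phase on $[0,1]\times Y$.

Give this cylinder the product real \spinc\ structure. Its fixed set
$[0,1]\times C$ is then a spin cylinder, which identifies the covers $Q_C$
for $F_0$ and $F_1$. This is the identification of markings. It is canonical:
$f$ is unique up to a constant in $2\pi\Z$, and adding $2\pi$ negates all the
$T_k$ at once, which changes neither $\tsr$ nor $G$.

Attaching the cylinder to a cap for $F_1$ produces a cap for $F_0$. This only
lengthens the collars of $W$ and $Z$. For corresponding markings, therefore,
$\gr_{SW}$, $\iota_R$ and the spin surface $G\cup_CZ$ are unchanged. By (i),
the two gradings agree. \qed

\begin{remark}\label{rem:markings}
An isotopy of $F$ relative to $C$ gives a path of phases, and our
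identification carries the markings along with the moving frames. A tube move
changes the phase only over a ball disjoint from $C$. In that case we can
take $f=0$ along $C$, and the markings stay fixed.

The markings must be carried along even when the frames return to their
original positions. Turning $F$ twice around $C_1$ restores the frames but
replaces $T_1$ by $-T_1$. For the Hopf link, this sign can change the
grading \cite[\S5.2]{LM}.
\end{remark}

\end{document}
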